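\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\Sk}{\mathbb{S}^{k}}
\newcommand{\bg}{\bar{g}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\td}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The even dual Christoffel--Minkowski problem]
{The even dual Christoffel--Minkowski problem:\\
the sharp range of solvability}
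\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1\le k<n$. The $q$-dual Christoffel--Minkowski problem of Li--Sheng--Wang asks for a strictly convex hypersurface in $\R^{n+1}$ satisfying
\[
f(x)\,r^{\alpha}\sigma_k(\kappa)=u,\qquad \alpha=n+1-q,
\]
where $f$ is a positive smooth function of the normal. It is known to be solvable in the supercritical range $q<n-k$. We determine the exact range of solvability for even data: for $q\ne n-k,\ n+1$, every even $f$ admits an origin-symmetric solution if and only if $q\le n+1-k$. Thus existence persists for exactly one unit beyond the critical index and then fails, in contrast with the Gauss curvature case $k=n$. No variational structure is used. Existence rests on a scale-invariant eccentricity estimate, valid for every $\alpha\neq0$. For nonexistence we construct data which force any solution to contain a long, nearly conical piece, along which the equation is incompatible with the monotonicity of the Gauss map.
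\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Huang, Lutwak, Yang and Zhang \cite{HLYZ16} attached to each convex body $K\subset\R^{n+1}$ with the origin in its interior a family of dual curvature measures $\td C_q(K,\cdot)$ on $\Sn$, and asked which measures arise in this way. In terms of the outer normal $\nu$,
\begin{equation}\label{eq:Cq}
\td C_q(K,\omega)=\frac1{n+1}\int_{\nu^{-1}(\omega)}\ip{X}{\nu}\abs{X}^{q-n-1}\,d\mathcal H^n .
\end{equation}
Suppose that $K$ is smooth and strictly convex. Regard the support function $u$, the distance $r=\abs X$ and the principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$ as functions of the normal $x$. Then \eqref{eq:Cq} has density $ur^{q-n-1}/((n+1)\sigma_n(\kappa))$. Li, Sheng and Wang \cite{LSW20} replaced the Gauss curvature by the $k$-th elementary symmetric function and obtained the measures
\begin{equation}\label{eq:Ckq}
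dC_{k,q}(K,\cdot)=\frac1{n+1}\,\frac{u\,r^{q-n-1}}{\sigma_k(\kappa)}\,dx .
\end{equation}
For $1\le k<n$, the \emph{$q$-dual Christoffel--Minkowski problem} is to find $K$ with $dC_{k,q}(K,\cdot)=\phi\,dx$ for a given positive $\phi\in C^\infty(\Sn)$. This is the equation
\begin{equation}\label{eq:main}
f(x)\,r^{\alpha}\sigma_k(\kappa)=u,\qquad f=(n+1)\phi,\quad \alpha=n+1-q .
\end{equation}
Its solutions shrink homothetically under the flow
\begin{equation}\label{eq:flow}
\partial_tX=-f(\nu)\abs X^{\alpha}\sigma_k(\kappa)\nu .
\end{equation}
The equation is invariant under dilations when $\alpha=k+1$, that is, when $q=n-k$. The ranges $q<n-k$ and $q>n-k$ are called supercritical and subcritical.

We first recall what is known. For $k=n$, the supercritical problem $q<0$ is solvable for all data \cite{Zha17,LSW20a}. In the subcritical range $q>0$ the natural setting is that of even data and origin-symmetric bodies, and there every positive smooth even density is admissible \cite{HLYZ16,LSW20a}; see \cite{BLYZZ19} for general even measures. These subcritical results depend on a functional whose critical points are the solutions.

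No such functional is known for $k<n$. Li, Sheng and Wang \cite{LSW20} proved convergence of the normalized flow for constant $f$ and $\alpha\ge k+1$. Bryan, Ivaki and Scheuer \cite[Corollary 3.5]{BIS21} solved \eqref{eq:main} for all positive smooth $f$ when $q<n-k$. In the same range, Sheng, Sheng and Yang \cite{SSY26} proved uniqueness and the exponential convergence of the normalized flow from arbitrary strictly convex data. These arguments use small and large spheres as barriers. For $q>n-k$ the barrier inequalities are reversed, and we know of no general existence or nonexistence theorem for \eqref{eq:main}. The closest results concern equations without the radial weight. Guan and Guan \cite{GG02} solved $\sigma_k(\kappa)=\psi(x)$ for symmetric data, and Hu and Ivaki \cite{HI24} treated even data with an additional power of $u$.

By analogy with $k=n$, one might expect the even problem to be solvable for all $q$. We show that this is false for every $k<n$, and we find the threshold.

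\begin{theorem}\label{thm:main}
Let $1\le k<n$.
\begin{enumerate}
\item[(i)] Let $\alpha\ge k$ and let $f\in C^\infty(\Sn)$ be positive and even. If $\alpha\neq k+1$, then \eqref{eq:main} has a smooth, strictly convex, origin-symmetric solution. If $\alpha=k+1$, the same holds after multiplying $f$ by a suitable positive constant.
\item[(ii)] Let $\alpha<k$ and $\alpha\ne0$. Then there is a positive even $f\in C^\infty(\Sn)$ for which \eqref{eq:main} has no smooth, strictly convex, origin-symmetric solution.
\end{enumerate}
\end{theorem}

For $\alpha>k+1$, part (i) is contained in \cite{BIS21,SSY26}; the point of (i) is the subcritical interval $k\le\alpha<k+1$. In terms of the measures \eqref{eq:Ckq}, the theorem reads as follows.

\begin{corollary}[The even $q$-dual Christoffel--Minkowski problem]\label{cor:main}
Let $1\le k<n$ and $q\in\R\setminus\{n-k,\,n+1\}$. The following are equivalent.
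\begin{enumerate}
\item[(a)] Every positive even $\phi\in C^\infty(\Sn)$ is the density of $C_{k,q}(K,\cdot)$ for some smooth, strictly convex, origin-symmetric body $K$.
\item[(b)] $q\le n+1-k$.
\end{enumerate}
\end{corollary}

The index $q=n+1$, where the radial weight disappears, is not treated here; see Remark \ref{rem:limits}.

The condition $\alpha\ge k$ says that $\abs X^{\alpha/k}$ is convex. Conditions of this type are familiar from constant rank theorems \cite{CGM07,GLM09}, where they are sufficient for a solution to remain convex along a deformation. Their failure does not exclude convex solutions, and the main work of this paper is to prove (ii). The difficulty is that neither uniqueness nor a comparison principle is available in the subcritical range. We therefore have to control every possible solution for the data that we construct.

The idea for $0<\alpha<k$ is the following. We take $f=1$ on a great $k$-sphere and $f=\tau^\alpha$ away from it, with $\tau$ small. This forces any solution to be a body of length $\tau^{-1}$ whose central section is close to the unit ball of $\R^{k+1}$. A second thin ridge of $f$ then cuts a conical piece out of this body. At distance $t/\tau$ from the origin, the cross-sections of this piece are parts of $k$-spheres of radius $1+\Lambda t$, so that \eqref{eq:main} requires
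\begin{equation}\label{eq:profile}
f\approx\tau^\alpha\,\frac{(1+\Lambda t)^k}{t^{\alpha}} .
\end{equation}
If $\alpha<k$ and $\Lambda$ is large, the right-hand side falls to a deep minimum near $t=1/\Lambda$ and then rises again. But along a generator the normal of a convex body crosses the ridge monotonically, so $f$ can only rise and then fall. We make this rigorous by a two-point maximum principle.

The paper is arranged as follows. Section \ref{sec:prelim} collects facts on sections, projections and the isotropic Gauss curvature equation. Section \ref{sec:c0} contains the eccentricity estimate, which is used in both parts of the theorem. Section \ref{sec:exist} proves the curvature estimates and part (i). Part (ii) is proved in Section \ref{sec:neg} for $\alpha<0$ and in Section \ref{sec:pos} for $0<\alpha<k$. We end with the proof of the corollary and with remarks on the flow and on the cases left open.

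\section{Geometric preliminaries}\label{sec:prelim}

Throughout, $1\le k<n$ and $N=n+1$. \emph{Strictly convex} means that all principal curvatures are positive. A \emph{symmetric solution} is a smooth strictly convex body $K=-K$ satisfying \eqref{eq:main}. We write $\abs D$ for the volume of a set $D$ in its own dimension, $B_\rho$ for the ball of radius $\rho$ about the origin, and $v_T$ for the orthogonal projection of a vector $v$ to a subspace $T$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$, $k$ and $\alpha$, and $A\approx A'$ means $cA'\le A\le CA'$.

\subsection{The equation on the sphere}
Let $\bg$ and $\bn$ be the round metric and its connection. The point of $\partial K$ with normal $x$ is $X=ux+\bn u$, so $r^2=u^2+\abs{\bn u}^2$. The eigenvalues of
\[
b=\bn^2u+u\bg
\]
are the principal radii, and $\bn b$ is totally symmetric. The function
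\[
\Phi(b)=\big(\sigma_n(b)/\sigma_{n-k}(b)\big)^{1/k}=\sigma_k(\kappa)^{-1/k}
\]
is increasing, concave and homogeneous of degree one on positive definite matrices. Equation \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:Phi}
\Phi(b)=(f/u)^{1/k}\,r^{\alpha/k}.
\end{equation}

\subsection{Sections, projections and tubes}

\begin{lemma}\label{lem:basic}
Let $K$ be smooth and strictly convex, and let $T$ be a subspace of dimension $k+1$.
\begin{enumerate}
\item[(i)] Let $X\in\partial K$ with $\nu_T\ne0$, and let $\mathcal K_D$ be the Gauss curvature at $X$ of the boundary of the section $D=K\cap(X+T)$. Then $\sigma_k(\kappa)\ge\abs{\nu_T}^k\mathcal K_D$ at $X$.
\item[(ii)] Suppose that $K$ solves \eqref{eq:main} and that $f=1$ on $\Sk=\Sn\cap T$. Let $K'$ be the projection of $K$ to $T$ and $S(K',\cdot)$ its surface area measure. Then
\begin{equation}\label{eq:proj}
dS(K',\theta)\ge \frac{r^\alpha}{u}\,d\theta,\qquad (k+1)\abs{K'}\ge\int_{\Sk}r^\alpha\,d\theta .
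\end{equation}
\item[(iii)] For every Borel set $\Sigma\subset\partial K$ and every $L>0$,
\begin{equation}\label{eq:tube}
\frac{L^{k+1}}{k+1}\int_\Sigma\sigma_k(\kappa)\,d\mathcal H^n\le\abs{\{X+s\nu: X\in\Sigma,\ 0\le s\le L\}} .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=b^{-1}$ be the second fundamental form. In any orthonormal basis, $\sigma_k(\kappa)$ is the sum of the principal $k\times k$ minors of $h$, and these are positive. Hence $\sigma_k(\kappa)\ge\det(h|_P)$ for every tangent $k$-plane $P$.

The second fundamental form of $\partial D$ is $\abs{\nu_T}^{-1}h|_P$, with $P$ its tangent plane. This gives (i).

The support function of $K'$ is $u|_{\Sk}$, so $dS(K',\theta)=\det(b|_P)\,d\theta$ with $P=T\cap\theta^\perp$. Since $\det(b|_P)\det(b^{-1}|_P)\ge1$, this density is at least $1/\sigma_k(\kappa)=r^\alpha/u$. Multiplying by $u$ and integrating gives (ii).

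Finally, $(X,s)\mapsto X+s\nu$ is injective for $s\ge0$ and has Jacobian $\prod_i(1+s\kappa_i)\ge s^k\sigma_k(\kappa)$. This gives (iii).
\end{proof}

We also use the inequality of Rogers and Shephard \cite{RS58}: for the projection $K'$ of $K$ to $T$,
\begin{equation}\label{eq:RS}
\abs{K'}\,\abs{K\cap T^\perp}\le\binom N{k+1}\abs K .
\end{equation}

\subsection{The isotropic equation in $\R^{k+1}$}
The next lemma is a special case of results of Ivaki and Milman \cite{IM23}. We include their short argument.

\begin{lemma}\label{lem:ball}
Let $0<\alpha<k+1$, and let $K_0\subset\R^{k+1}$ be an origin-symmetric convex body with $(k+1)\,d\td C_{k+1-\alpha}(K_0,\theta)=d\theta$. Then $K_0$ is the unit ball.
\end{lemma}

\begin{proof}
A convex body with the origin in its interior, whose dual curvature measure has a positive H\"older density, has a $C^{2}$ boundary with positive curvature and a support function with H\"older continuous second derivatives. This follows from Caffarelli's theory \cite{Caf90a,Caf90b} and is stated in \cite[Theorem 1.5]{BF19}. By Schauder theory, $K_0$ is therefore smooth and strictly convex, and $u\det b=r^\alpha$ on $\Sk$.

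Put $dm=u\det b\,d\theta=r^\alpha d\theta$. The infinitesimal form of Minkowski's second inequality (see \cite{IM23,Sch14}) states that
\[
k\int v^2\,dm\le\int u\,b^{ij}v_iv_j\,dm\qquad\text{whenever }\int v\,dm=0,
\]
where $(b^{ij})=b^{-1}$. Apply it to the coordinates of $X$, which are odd, and add. Since $dX=b$ and $\bn r=b\,\bn u/r$, we obtain
\begin{align*}
k\int(u^2+\abs{\bn u}^2)\,dm&\le\int u(\bar\Delta u+ku)\,r^\alpha d\theta\\
&=\int(ku^2-\abs{\bn u}^2)\,dm-\alpha\int u\,r^{-2}\,b(\bn u,\bn u)\,dm .
\end{align*}
Hence $u$ is constant, and $u^{k+1}=u^\alpha$ gives $u=1$.
\end{proof}

\section{The eccentricity estimate}\label{sec:c0}

Let $K=-K$ be smooth and strictly convex. By John's theorem there are an orthonormal basis $e_1,\dots,e_N$ and numbers $a_1\ge\dots\ge a_N>0$ such that
\[
Q\subset K\subset NQ,\qquad Q=\prod_{i=1}^N[-a_i,a_i].
\]
Thus $r_{\max}\approx a_1$, $r_{\min}\approx a_N$, and $u(x)\ge\sum_ia_i\abs{x_i}$. For every $\rho>0$ we have $\abs{K\cap B_\rho}\approx\prod_i\min\{a_i,\rho\}$. Put
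\begin{equation}\label{eq:RPi}
R=a_{n-k+1},\qquad \Pi=a_{n-k+1}\cdots a_N .
\end{equation}
So $\Pi$ is the product of the $k+1$ shortest axes, and $R$ is the longest of them. Since $k<n$, the axis $a_1$ is not among them.

The next two lemmas show that at every distance $\rho\in[R,a_1]$ from the origin, $\sigma_k/u$ takes values both above and below $1/\Pi$, up to constants. They do not use the equation.

\begin{lemma}\label{lem:lower}
For every $\rho\in[R,a_1]$ there is a point of $\partial K$ at which $r\approx\rho$ and $\sigma_k/u\ge c/\Pi$.
\end{lemma}

\begin{proof}
Let $T=\operatorname{span}\{e_{n-k+1},\dots,e_N\}$, $p=\rho e_1/2$ and $D=K\cap(p+T)$. Then $\abs D\le C\Pi$, and $r\approx\rho$ on $\partial D$. Let $u_D$ be the support function of $D$ about $p$; it is at most $CR$. Since $2p\in K$, we have $\ip p\nu\le u/2$. Hence on $\partial D$
\[
R\,\abs{\nu-\nu_T}\le u\le2\ip{X-p}{\nu}=2\abs{\nu_T}\,u_D\le CR\,\abs{\nu_T}.
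\]
It follows that $\abs{\nu_T}\ge c$ and $u\le2u_D$. Now $\int_{\partial D}\mathcal K_D=\abs{\Sk}$ and $\int_{\partial D}u_D=(k+1)\abs D$. So $\mathcal K_D\ge c\,u_D/\Pi$ at some point of $\partial D$, and Lemma \ref{lem:basic}(i) finishes the proof.
\end{proof}

The proof of the second lemma uses a variant of Firey's estimate for the area measure of a spherical cap \cite{Fir70}.

\begin{lemma}\label{lem:upper}
Let $p\in\partial K$ and $\max\{R,\abs p\}\le\rho\le r_{\max}$. Then there is a point of $\partial K$ at which
\[
r\approx\rho,\qquad \ip{p}{\nu}\ge\frac u3,\qquad \frac{\sigma_k}{u}\le\frac C\Pi\min\Big\{1,\frac{\abs p}R\Big\}.
\]
\end{lemma}

\begin{proof}
Put $A=\prod_{i\le n-k}\min\{a_i,\rho\}$, so that $\abs{K\cap B_\rho}\approx A\Pi$. Let
\[
\Sigma=\{X\in\partial K:\ \abs X\le2\rho,\ \ip p\nu\ge u/3\}.
\]

We first bound $\int_\Sigma u$ from below. For $y\in\frac12(K\cap B_\rho)$, let $X=y+sp$, $s\geq0$, be the point where the ray in the direction $p$ leaves $K$. Since $sp=X-y\in\frac32K$, we have $s\le\frac32$, and so $\abs X\le2\rho$. At $X$ we also have $u=\ip y\nu+s\ip p\nu\le\frac u2+s\ip p\nu$. Thus $X\in\Sigma$. The area formula for $(X,s)\mapsto X-sp$ gives
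\[
2^{-N}\abs{K\cap B_\rho}\le\frac32\int_\Sigma\ip p\nu\le\frac32\int_\Sigma u .
\]
On the other hand $\int_{\partial K\cap B_{\delta\rho}}u\le N\abs{K\cap B_{\delta\rho}}\le C\delta A\Pi$ for $0<\delta<1$, because $\rho\le Ca_1$. For a small $\delta=\delta(n)$ we conclude that
\begin{equation}\label{eq:conevol}
\int_{\Sigma\setminus B_{\delta\rho}}u\ge cA\Pi .
\end{equation}

Next we bound $\int_\Sigma\sigma_k$ from above. Let $L=R\max\{1,R/\abs p\}$, $X\in\Sigma$ and $0\le s\le L$. For $i\le n-k+1$ we have $R\abs{\nu_i}\le u\le3\abs p$. Together with $\abs{\nu_i}\le1$, this gives $s\abs{\nu_i}\le3R$. So the $i$-th coordinate of $X+s\nu$ is at most $C\min\{a_i,\rho\}$ in absolute value. The remaining $k$ coordinates are at most $CL$. By \eqref{eq:tube},
\[
\int_\Sigma\sigma_k\le C L^{-k-1}\cdot ARL^k=CA\min\{1,\abs p/R\}.
\]
Comparison with \eqref{eq:conevol} gives the required point.
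\end{proof}

For a symmetric solution we have $f=r^{-\alpha}u/\sigma_k$, and the two lemmas become statements about the data. First,
\begin{equation}\label{eq:fmin}
\min f\le C\,\Pi\rho^{-\alpha}\qquad\text{for all }\rho\in[R,a_1].
\end{equation}
Second, for $p$ and $\rho$ as in Lemma \ref{lem:upper}, there is $x\in\Sn$ with
\begin{equation}\label{eq:fmax}
\ip px\ge\frac{r_{\min}}3,\qquad f(x)\ge c\,\Pi\rho^{-\alpha}\max\Big\{1,\frac R{\abs p}\Big\}.
\end{equation}

\begin{proposition}[Eccentricity]\label{prop:ecc}
Let $\alpha\ne0$. Every symmetric solution of \eqref{eq:main} satisfies
\[
\frac{r_{\max}}{r_{\min}}\le C\Big(\frac{\max f}{\min f}\Big)^{\max\{1,\,1/\abs\alpha\}} .
\]
The constant is locally uniform in $\alpha\ne0$.
\end{proposition}

\begin{proof}
Let $p$ be a point of $\partial K$ nearest to the origin. If $\alpha>0$, use \eqref{eq:fmin} with $\rho=a_1$ and \eqref{eq:fmax} with $\rho=\max\{R,\abs p\}\approx R$. If $\alpha<0$, use \eqref{eq:fmin} with $\rho=R$ and \eqref{eq:fmax} with $\rho=r_{\max}$. In both cases
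\[
\frac{R}{a_N}\Big(\frac{a_1}{R}\Big)^{\abs\alpha}\le C\,\frac{\max f}{\min f},
\]
and both factors on the left are at least one.
\end{proof}

\section{Curvature estimates and existence}\label{sec:exist}

The following is an elliptic form of the principal-radius estimates in \cite{LSW20,SSY26}. Working with the stationary equation lowers the admissible exponent from $k+1$ to $k$.

\begin{proposition}\label{prop:c2}
Let $\alpha\ge k$, and let $K$ be a smooth strictly convex solution of \eqref{eq:main} with $A^{-1}\le u\le A$. Then $C^{-1}\le\kappa_i\le C$ and $\norm u_{C^j}\le C_j$ for all $j$. The constants depend only on $n$, $k$, $A$ and on upper bounds for $\alpha$, $1/f$ and the $C^l$ norms of $f$.
\end{proposition}

\begin{proof}
In this proof $c$ and $C$ may depend on the quantities just listed. Note that $u\le r\le A$. Write \eqref{eq:Phi} as $\Phi(b)=\psi r^a$, with $\psi=(f/u)^{1/k}$ and $a=\alpha/k\ge1$. Choose a point and an orthonormal frame such that $b$ is diagonal and $\lambda=b_{11}$ is the largest principal radius on $\Sn$. At this point $b_{11;i}=0$ and $(b_{11;ij})\le0$. By concavity of $\Phi$ and the identity $b_{ij;11}=b_{11;ij}+b_{ij}-\bg_{ij}b_{11}$,
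\begin{equation}\label{eq:c2a}
(\psi r^a)_{11}\le\dot\Phi^{ij}b_{ij;11}\le\Phi-\lambda\sum_i\dot\Phi^{ii}\le C .
\end{equation}
From $rr_i=u_jb_{ji}$ we obtain $r_1=\lambda u_1/r$ and
\[
rr_{11}=\lambda^2-u\lambda+u_jb_{11;j}-r_1^2\ge\frac{u^2}{r^2}\lambda^2-u\lambda .
\]
Since $a\ge1$, it follows that $(r^a)_{11}\ge ar^{a-1}r_{11}\ge c\lambda^2-C\lambda$. Moreover $\abs{\psi_1}\le C$ and $\abs{\psi_{11}}+\abs{(r^a)_1}\le C(1+\lambda)$. So \eqref{eq:c2a} gives $c\lambda^2\le C(1+\lambda)$, and therefore $\kappa_i\ge c$ everywhere. As $\sigma_k(\kappa)\le C$, we also have $\kappa_i\le C$.

Equation \eqref{eq:Phi} is now concave and uniformly elliptic, with a uniformly Lipschitz right-hand side. The Evans--Krylov and Schauder estimates \cite{CC95} give the remaining bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $\beta=\binom nk$, and let $\bar u$ denote the mean of $u$ over $\Sn$. For $s\in[0,1]$ put $\alpha_s=(1-s)(k+1)+s\alpha\ge k$ and $f_s=(1-s)/\beta+sf$. Consider
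\begin{equation}\label{eq:homotopy}
\bar u^2f_s\,r^{\alpha_s}\sigma_k(\kappa)=u .
\end{equation}

Let $u$ be an even, positive, strictly convex solution. The factor $\bar u^2$ does not affect the ratio in Proposition \ref{prop:ecc}, so $r_{\max}/r_{\min}$ is bounded independently of $s$. At a farthest point $u=r$ and $\sigma_k\ge\beta r^{-k}$; at a nearest point $u=r$ and $\sigma_k\le\beta r^{-k}$. Hence
\begin{equation}\label{eq:scale}
\beta\bar u^2\,(\min f_s)\,r_{\max}^{\alpha_s-k-1}\le1\le\beta\bar u^2\,(\max f_s)\,r_{\min}^{\alpha_s-k-1}.
\end{equation}
Thus $\bar u^{\alpha_s-k+1}$ is bounded above and below. The exponent is at least one, so $u$ is bounded above and below. Proposition \ref{prop:c2} now gives uniform bounds for the curvatures and for all derivatives of $u$.

At $s=0$, \eqref{eq:scale} gives $\bar u=1$, and the equation becomes $r^{k+1}\sigma_k=\beta u$. Every sphere about the origin solves it. The strong maximum principle, applied to $K$ and its circumscribed sphere, shows that $u$ is constant. So $u\equiv1$ is the only solution at $s=0$.

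Fix an integer $m>n/2+1$. Let $\mathcal U$ be the open set of even functions in $H^{m+2}(\Sn)$ with $u>0$ and $b>0$. The map
\[
\mathcal F(u,s)=\log\big(\bar u^2f_s\,r^{\alpha_s}\sigma_k(\kappa)/u\big)
\]
is smooth from $\mathcal U\times[0,1]$ to the even functions in $H^m(\Sn)$. Its derivative in $u$ is an elliptic operator plus an operator of rank one, and is Fredholm of index zero. The zeros of $\mathcal F$ are smooth by elliptic regularity, and they form a compact subset of $\mathcal U\times[0,1]$ by the estimates above. Fredholm maps are locally proper, so $\mathcal F$ is proper on a closed neighborhood of this set, and the degree modulo two \cite{Sma65} is defined there and is independent of $s$. The linearization at $(1,0)$ is
\[
v\longmapsto-\frac kn\bar\Delta v+2\bar v,
\]
which is invertible. So the degree is one, and \eqref{eq:homotopy} has a solution $K$ at $s=1$.

This body solves \eqref{eq:main} with data $\bar u^2f$. If $\alpha\ne k+1$, then $\ell K$ solves \eqref{eq:main} with data $f$, where $\ell^{\alpha-k-1}=\bar u^2$.
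\end{proof}

\section{Nonexistence for negative exponents}\label{sec:neg}

From now on we fix a splitting $\R^N=E\oplus E^\perp$ with $\dim E=k+1$. We write $\Sk=\Sn\cap E$, and $K'$ for the projection of $K$ to $E$. Since $\abs K\le Ca_1^{n-k}\Pi$, inequality \eqref{eq:RS} gives
\begin{equation}\label{eq:RS2}
\abs{K'}\le C\,\frac{a_1^{n-k}}{\abs{K\cap E^\perp}}\,\Pi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) for $\alpha<0$]
For small $\mu>0$ put $\eps=\mu^{1+\max\{1,1/\abs\alpha\}}$. Choose a smooth even $f$ such that
\[
\mu\le f\le1,\qquad f=1\ \text{ on }\Sk,\qquad f(x)=\mu\ \text{ if }\abs{x_{E^\perp}}\ge\eps .
\]
Suppose that $K$ is a symmetric solution. By Proposition \ref{prop:ecc}, $\eps<r_{\min}/(3r_{\max})$ if $\mu$ is small.

Let $p\in\partial K\cap E^\perp$, and apply \eqref{eq:fmax} with $\rho=r_{\max}$. The resulting normal satisfies $\abs{x_{E^\perp}}\ge r_{\min}/(3\abs p)>\eps$, so $f(x)=\mu$. Using also \eqref{eq:fmin} with $\rho=R$, we find
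\[
c\,\Pi a_1^{\abs\alpha}\max\{1,R/\abs p\}\le\mu\le C\,\Pi R^{\abs\alpha}.
\]
Hence $R\ge ca_1$, $\abs p\ge ca_1$ and $\Pi\le C\mu a_1^{\alpha}$. As $p$ was arbitrary, $\abs{K\cap E^\perp}\ge ca_1^{n-k}$, and \eqref{eq:RS2} gives $\abs{K'}\le C\mu a_1^\alpha$. On the other hand, \eqref{eq:proj} gives $\abs{K'}\ge c\,r_{\max}^\alpha\ge ca_1^\alpha$. This is impossible for small $\mu$.
\end{proof}

\section{Nonexistence for $0<\alpha<k$}\label{sec:pos}

Throughout this section $0<\alpha<k$.

\subsection{The data}\label{subsec:data}
Write $X=(y,z)\in E\oplus E^\perp$. Fix $\theta_0\in\Sk$ and a unit vector $e\in E^\perp$. For $t\in E^\perp$ put $t_1=\ip te$.

The construction depends on parameters $\Lambda\ge5$ and $M>1$, which are fixed in \eqref{eq:choice} below, and on a parameter $\tau$ which then tends to zero. Constants $c$, $C$, with or without indices, are independent of all three. Put $\eps=\tau^{1+\alpha}$ and
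\[
\gamma(\theta)=(\Lambda+1)\ip\theta{\theta_0}-\Lambda,\qquad \omega_s=\{\theta\in\Sk:\abs{\theta-\theta_0}\le s/\Lambda\}.
\]
Then
\begin{equation}\label{eq:gamma}
\bn^2\gamma+\gamma\bg=-\Lambda\bg\ \text{ on }\Sk,\qquad \tfrac12\le\gamma\le1\ \text{ on }\omega_2 .
\end{equation}
We parametrize $\Sn\setminus E^\perp$ by pairs $(\theta,\xi)\in\Sk\times E^\perp$, through
\[
x=\frac{(\theta,\tau\xi)}{\sqrt{1+\tau^2\abs\xi^2}} .
\]
Let $\eta:[0,\infty)\to[0,1]$ be smooth, with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Let $\zeta:\Sk\to[0,1]$ be smooth, equal to one on $\omega_1$ and supported in $\omega_2$. Define
\[
g(\theta,\xi)=\zeta(\theta)\Big[(M-1)\tau^\alpha\,\eta\Big(\frac{\abs{\xi-\gamma(\theta)e}}{\eps}\Big)+(1-M\tau^\alpha)\,\eta\Big(\frac{4\abs{\xi-\gamma(\theta)e}}{\eps}\Big)\Big]
\]
and
\begin{equation}\label{eq:data}
f_\tau(\theta,\xi)=\tau^\alpha+(1-\tau^\alpha)\,\eta\big(\abs\xi/\eps\big)+g(\theta,\xi)+g(-\theta,-\xi),
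\end{equation}
with $f_\tau=\tau^\alpha$ on $\Sn\cap E^\perp$. For small $\tau$ the last three terms in \eqref{eq:data} have disjoint supports. The function $f=f_\tau$ is then smooth and even, and has the following properties.
\begin{enumerate}
\item[(F1)] $\tau^\alpha\le f\le1$, and $f=1$ on $\Sk$.
\item[(F2)] If $f(\theta,\xi)>\tau^\alpha$, then one of the following holds: $\abs\xi<2\eps$; or $\theta\in\omega_2$ and $\abs{\xi-\gamma(\theta)e}<2\eps$; or $-\theta\in\omega_2$ and $\abs{\xi+\gamma(-\theta)e}<2\eps$.
\item[(F3)] Let $\theta\in\omega_1$ and $w=\abs{\xi-\gamma(\theta)e}$. Then $f=1$ if $w=0$; $f\ge M\tau^\alpha$ if $w\le\eps$; and $f\le M\tau^\alpha$ if $\eps/2\le w\le1/4$.
\end{enumerate}

We shall prove that, for suitable $\Lambda$ and $M$, there is no symmetric solution when $\tau$ is small. Assume on the contrary that symmetric solutions $K=K_\tau$ exist along a sequence $\tau\to0$. Consider the compressed bodies
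\[
\wh K_\tau=\{(y,\tau z):(y,z)\in K_\tau\},
\]
whose points we write as $(y,t)$. The normal of $K_\tau$ at $(y,z)$ has parameters $(\theta,\xi)$ exactly when the vector $(\theta,\xi)$ is an outer normal of $\wh K_\tau$ at $(y,\tau z)$.

\subsection{Uniform bounds}

\begin{lemma}\label{lem:bounds}
There are constants $c_0\le1\le C_0$ such that $B_{c_0}\subset\wh K_\tau\subset B_{C_0}$ for small $\tau$.
\end{lemma}

\begin{proof}
Use the notation \eqref{eq:RPi} for $K=K_\tau$, and put $\Theta=R/a_N\ge1$. Apply \eqref{eq:fmin} with $\rho=a_1$, and \eqref{eq:fmax} with $p$ a nearest point and $\rho\approx R$. By (F1),
\begin{equation}\label{eq:b1}
(\tau a_1)^\alpha\le C\Pi,\qquad \Pi\Theta\le CR^\alpha .
\end{equation}
In particular
\begin{equation}\label{eq:b2}
\tau a_1/a_N\le C\,\Theta^{1-1/\alpha}.
\end{equation}
By Proposition \ref{prop:ecc} and the choice of $\eps$, we have $2\tau\eps\,r_{\max}\le r_{\min}/6$ for small $\tau$.

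Let $p\in\partial K\cap E^\perp$, and let $x$ be given by \eqref{eq:fmax} with $\rho=\max\{R,\abs p\}$. There are two cases. If $f(x)=\tau^\alpha$, then
\[
c\,\Pi\rho^{-\alpha}\max\{1,R/\abs p\}\le\tau^\alpha\le C\,\Pi a_1^{-\alpha}.
\]
Since $\rho\le Ca_1$, this gives $\rho\le C\abs p$, and then
\begin{equation}\label{eq:alt1}
\abs p\ge ca_1\quad\text{and}\quad(\tau\abs p)^\alpha\ge c\,\Pi .
\end{equation}
If $f(x)>\tau^\alpha$, then (F2) gives $r_{\min}/3\le\ip px\le\tau\abs{\ip pe}+2\tau\eps\abs p$, and hence
\begin{equation}\label{eq:alt2}
\abs{\ip pe}\ge\frac{a_N}{6\tau}.
\end{equation}
The second case cannot occur when $p\perp e$. So $K\cap E^\perp$ contains an $(n-k-1)$-dimensional ball of radius $ca_1$ orthogonal to $e$, and a segment of length $c\min\{a_1,a_N/\tau\}$ parallel to $e$. By \eqref{eq:RS2} and \eqref{eq:b2},
\begin{equation}\label{eq:b3}
\abs{K'}\le C\Pi\Big(1+\frac{\tau a_1}{a_N}\Big)\le C\Pi\big(1+\Theta^{1-1/\alpha}\big).
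\end{equation}

Let $R'=\max_{\Sk}u$, the largest norm of a point of $K'$. The subspaces $E$ and $\operatorname{span}\{e_1,\dots,e_{n-k+1}\}$ have a common unit vector, because their dimensions add up to $N+1$. Hence $R'\ge R$. Since $r\ge u$ and $\alpha>0$, \eqref{eq:proj} gives
\begin{equation}\label{eq:b4}
\abs{K'}\ge c\int_{\Sk}u^\alpha\,d\theta\ge c\,(R')^\alpha\ge cR^\alpha .
\end{equation}
Combining \eqref{eq:b1}, \eqref{eq:b3} and \eqref{eq:b4}, we obtain $\Theta\le C(1+\Theta^{1-1/\alpha})$. Therefore $\Theta\le C$. The same inequalities then give $R^{k+1}\approx\Pi\approx R^\alpha$. Thus $a_N\approx R\approx1$ and $\Pi\approx1$, and also $R'\le C$ and $\tau a_1\le C$. The last two bounds give $\wh K_\tau\subset B_{C_0}$.

Finally, both \eqref{eq:alt1} and \eqref{eq:alt2} now give $\tau\abs p\ge c$. So $\wh K_\tau$ contains $B_c\cap E^\perp$ as well as $B_c\cap E$, and hence a ball $B_{c_0}$.
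\end{proof}

After passing to a subsequence, $\wh K_\tau$ converges in the Hausdorff metric to a convex body $\wh K$. Below, $o(1)$ refers to this limit.

\subsection{The central section}

\begin{lemma}\label{lem:central}
The section $K_0=\wh K\cap E$ is the unit ball of $E$.
\end{lemma}

\begin{proof}
For $\theta\in\Sk$, let $(y_\tau(\theta),t_\tau(\theta))$ be the point of $\partial\wh K_\tau$ with normal $(\theta,0)$. By \eqref{eq:proj} and Lemma \ref{lem:bounds},
\[
\int_{\Sk}\abs{t_\tau}^\alpha d\theta\le\tau^\alpha\int_{\Sk}r^\alpha d\theta\le C\tau^\alpha .
\]
So $t_\tau\to0$ almost everywhere along a subsequence. It follows that $K_0$ and the projection of $\wh K$ to $E$ have the same support function $u_0$. Thus $K'_\tau\to K_0$.

For almost every $\theta$, the body $K_0$ has a unique point $y_0(\theta)$ with normal $\theta$, and $y_\tau(\theta)\to y_0(\theta)$. Since $r\ge\abs{y_\tau}$, \eqref{eq:proj} and the weak continuity of surface area measures give $dS(K_0,\theta)\ge\abs{y_0}^\alpha u_0^{-1}d\theta$. By \eqref{eq:Cq}, this means that
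\begin{equation}\label{eq:sub}
(k+1)\,d\td C_{k+1-\alpha}(K_0,\theta)\ge d\theta .
\end{equation}

We now bound the total mass. Fix $\delta\in(0,1)$, and let $\Sigma_\tau=\partial K_\tau\cap\{\abs z<\delta\}$. On $\Sigma_\tau$ we have $c_0\abs{\nu_{E^\perp}}/\tau\le u\le r\le C$, so $\abs{\nu_{E^\perp}}\le C\tau$. The set in \eqref{eq:tube} is therefore contained in $\{\abs y\le L+C,\ \abs z\le\delta+C\tau L\}$. Letting $\tau\to0$ and then $L\to\infty$, we obtain
\[
\limsup_{\tau\to0}\int_{\Sigma_\tau}\sigma_k\le\abs{\Sk}\,\abs{B_\delta\cap E^\perp}.
\]
On the other hand $\sigma_k\ge ur^{-\alpha}$, because $f\le1$. The radial functions of $K_\tau$ converge pointwise to that of the cylinder $K_0\times E^\perp$. In radial coordinates $u\,d\mathcal H^n$ is $r^{N}$ times the spherical measure, so Fatou's lemma gives
\[
\int_{\partial K_0\times(B_\delta\cap E^\perp)}\ip{y}{\nu}\big(\abs y^2+\abs z^2\big)^{-\alpha/2}\,d\mathcal H^n\le\abs{\Sk}\,\abs{B_\delta\cap E^\perp}.
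\]
Divide by $\abs{B_\delta\cap E^\perp}$ and let $\delta\to0$. This shows that the left-hand side of \eqref{eq:sub} has total mass at most $\abs{\Sk}$. Hence \eqref{eq:sub} is an equality, and Lemma \ref{lem:ball} applies.
\end{proof}

\subsection{Touching from outside and from inside}
Let $U$ be the support function of $\wh K_\tau$, and let
\[
V(\theta,t)=\max\{\ip\theta y:(y,t)\in\wh K_\tau\}
\]
be the support function of its slice at $t$. Denote the corresponding functions for $\wh K$ by $U_\infty$ and $V_\infty$. The function $V$ is smooth on $\Sk\times\{\abs t<c_0\}$. We have $U\to U_\infty$ locally uniformly, and $V\to V_\infty$ uniformly for $\abs t\le c_0/2$.

Let $\abs{t'}<c_0$. At the point of the slice at $t'$ with normal $\theta$, the outer normal of $\wh K_\tau$ is $(\theta,\xi)$, where $\xi=-\partial_tV(\theta,t')$. Convexity gives
\begin{equation}\label{eq:concave}
V(\theta,t)\le V(\theta,t')-\ip\xi{t-t'},\qquad V(\theta,t')=U(\theta,\xi)-\ip\xi{t'} .
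\end{equation}

The next two lemmas are the two halves of \eqref{eq:profile}.

\begin{lemma}\label{lem:outer}
There is a constant $C_1\ge1$ with the following property. Let $\varphi\in C^2(\omega_1)$ and $\chi\in C^1(\R)$ with $0\le\chi'\le1$. Suppose that
\begin{equation}\label{eq:test}
\ip\theta y+t_1\gamma(\theta)+\eps\chi(t_1)-\varphi(\theta)
\end{equation}
attains its maximum over $\omega_1\times\wh K_\tau$ at $(\theta^*,y^*,t^*)$, with $\theta^*$ interior to $\omega_1$. Then $(\theta^*,\xi^*)$ is an outer normal of $\wh K_\tau$ at $(y^*,t^*)$, where $\xi^*=(\gamma(\theta^*)+\eps\chi'(t_1^*))e$. Moreover, for small $\tau$,
\begin{equation}\label{eq:outer}
f(\theta^*,\xi^*)\,\abs{t^*}^\alpha\le C_1\tau^\alpha\big(1+\norm{\bn^2\varphi}+\Lambda\max\{t_1^*,0\}\big)^k ,
\end{equation}
where $\norm{\bn^2\varphi}$ is the supremum of the operator norm.
\end{lemma}

\begin{proof}
The vector $(\theta^*,\xi^*)$ is the gradient of \eqref{eq:test} in $(y,t)$, and it is nonzero. This gives the first assertion. The slice at $t^*$ is transversal, and hence smooth and strictly convex. On $\omega_1$ its support function is at most $\varphi-t_1^*\gamma+\ell$ for a constant $\ell$, with equality at $\theta^*$. Here $\varphi(\theta^*)+\ell=\ip{\theta^*}{y^*}+t_1^*\gamma(\theta^*)\le2C_0$. By \eqref{eq:gamma}, the principal radii of the slice at $y^*$ are at most $2C_0+\norm{\bn^2\varphi}+\Lambda t_1^*$.

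At the corresponding point of $K_\tau$ we have $\abs{\nu_E}\ge\frac12$, $u\le U(\theta^*,\xi^*)\le3C_0$ and $r\ge\abs{t^*}/\tau$. Lemma \ref{lem:basic}(i) and the equation $fr^\alpha=u/\sigma_k$ give \eqref{eq:outer}.
\end{proof}

\begin{lemma}\label{lem:inner}
There is a constant $c_1>0$ with the following property. Let $\abs{t'}\le c_0/2$, and suppose that near $(\theta',t')$
\[
V(\theta,t)\ge\ip{P(t)}\theta+\varrho(t),
\]
with equality at $(\theta',t')$. Here $P$ and $\varrho$ are polynomials of degree at most two, with values in $E$ and $\R$, whose coefficients stay bounded as $\tau\to0$, and $\varrho(t')\ge\frac14$. Put $\xi'=-\partial_tV(\theta',t')$. Then, for small $\tau$,
\begin{equation}\label{eq:inner}
f(\theta',\xi')\ge c_1\tau^\alpha\frac{\varrho(t')^k}{(\abs{t'}+\tau)^\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
The two sides have the same value and gradient at $(\theta',t')$. So the point of the slice with normal $\theta'$ is $y'=P(t')+\varrho(t')\theta'$. A point $(y,t)$ near $(y',t')$ belongs to $\wh K_\tau$ if and only if $\max_\theta(\ip\theta y-V(\theta,t))\le0$. This maximum is attained near $\theta'$, since $\theta'$ is the only normal of the slice at $y'$. Consequently, near $(y',t'/\tau)$, the body $K_\tau$ contains the region
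\[
\abs{y-P(\tau z)}\le\varrho(\tau z),
\]
and the two boundaries touch at that point.

The second fundamental form of this region dominates that of $K_\tau$, which is positive. As $\tau\to0$, it differs by $o(1)$ from that of a cylinder over a $k$-sphere of radius $\varrho(t')$. Hence $\sigma_k\le2\varrho(t')^{-k}$ for small $\tau$. Since $u\ge c_0$ and $r\le C_0(\abs{t'}+\tau)/\tau$, the equation gives \eqref{eq:inner}.
\end{proof}

We can now fix the parameters. First choose $d\in(0,c_0/8]$ so small that
\begin{equation}\label{eq:d}
c_14^{-k}(2d)^{-\alpha}>1 .
\end{equation}
Since $\alpha<k$, we can then choose $\Lambda$ so large that
\begin{equation}\label{eq:choice}
\Lambda d\ge8,\qquad M:=5^kC_1\Lambda^\alpha<c_1\Big(\frac{\Lambda d}2\Big)^k(2d)^{-\alpha}.
\end{equation}
Let $\Omega=\{t\in E^\perp:\abs{t-de}\le d/4\}$.

\subsection{The conical piece}

\begin{lemma}\label{lem:cone}
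The limit body satisfies
\begin{align}
U_\infty(\theta,\gamma(\theta)e)&=1&&\text{for }\theta\in\omega_1,\label{eq:cone1}\\
V_\infty(\theta,t)+t_1\gamma(\theta)&=1&&\text{for }\theta\in\omega_{1/2},\ t\in\Omega .\label{eq:cone2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: the supporting hyperplanes.}
By Lemma \ref{lem:central}, $U_\infty(\theta,\xi)\ge1$ for all $(\theta,\xi)$. Let $\theta^0$ be interior to $\omega_1$. Apply Lemma \ref{lem:outer} with $\chi=0$ and $\varphi=A\abs{\theta-\theta^0}^2$, where $A$ is independent of $\tau$ and so large that $\theta^*$ is interior. By (F3), $f(\theta^*,\xi^*)=1$, so \eqref{eq:outer} gives $t^*\to0$. Then $\abs{y^*}\le1+o(1)$ by Lemma \ref{lem:central}, and
\[
U(\theta^0,\gamma(\theta^0)e)\le\ip{\theta^*}{y^*}+t_1^*\gamma(\theta^*)\le1+o(1).
\]
This proves \eqref{eq:cone1}, and with it the inequality ``$\le$'' in \eqref{eq:cone2}.

\medskip\noindent\emph{Step 2: a ball tangent to the cone.}
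Fix $\theta^0\in\omega_{1/2}$ and $t^0\in\Omega$. Put $s=t^0_1\in[\frac{1}{2\Lambda},\frac12]$ and
\[
y^0=(\tfrac12+\Lambda s)\theta^0-(\Lambda+1)s\,\theta_0=(\tfrac12-s)\theta_0+(\tfrac12+\Lambda s)(\theta^0-\theta_0).
\]
The second expression gives $\abs{y^0}\le\frac12-\frac s2+\frac1{4\Lambda}\le\frac12$. The first gives
\begin{equation}\label{eq:tangent}
\ip{y^0}\theta+\tfrac12\le1-s\gamma(\theta)\quad\text{for all }\theta\in\Sk,\text{ with equality at }\theta^0 .
\end{equation}
So it suffices to show that $V_\infty(\theta,t^0)\ge\ip{y^0}\theta+\frac12$ for all $\theta$.

\medskip\noindent\emph{Step 3: the ball lies in the slice.}
Fix $\delta\in(0,d^2/4)$, and minimize
\[
G(\theta,t)=V(\theta,t)-\ip{y^0}\theta+\delta^{-1}\abs{t-t^0}^2
\]
over $\theta\in\Sk$ and $\abs{t-t^0}^2\le\delta/4$. In this region $t_1>0$ and $\abs t\le3d/2$. The body $\wh K$ contains $K_0$ and $B_{c_0}\cap E^\perp$, so $V_\infty(\theta,t)\ge1-\abs t/c_0\ge\frac{13}{16}$. Hence $V-\ip{y^0}\theta\ge\frac14$ for small $\tau$. In particular $G\ge\frac12$ where $\abs{t-t^0}^2=\delta/4$.

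Suppose that the minimum is attained at an interior point $(\theta',t')$. Then Lemma \ref{lem:inner} applies with $P=y^0$ and $\varrho(t)=\min G-\delta^{-1}\abs{t-t^0}^2$. By \eqref{eq:d}, it gives $f(\theta',\xi')>\tau^\alpha$. So one of the three alternatives in (F2) holds. By \eqref{eq:concave},
\[
V(\theta',t')=U(\theta',\xi')-\ip{\xi'}{t'}\ge1-\ip{\xi'}{t'}-o(1).
\]
In the first and third alternatives $\ip{\xi'}{t'}\le o(1)$, because $t_1'>0$. Then $\min G\ge\frac12-o(1)$. In the second alternative, \eqref{eq:tangent} gives
\begin{align*}
\min G&\ge1-t_1'\gamma(\theta')-\ip{y^0}{\theta'}+\delta^{-1}\abs{t'-t^0}^2-o(1)\\
&\ge\tfrac12-\abs{t'-t^0}+\delta^{-1}\abs{t'-t^0}^2-o(1)\ge\tfrac12-\tfrac\delta4-o(1).
\end{align*}
In all cases $G(\theta,t^0)\ge\frac12-\frac\delta4-o(1)$ for every $\theta$. Let $\tau\to0$ and then $\delta\to0$.
\end{proof}

\subsection{The two-point argument}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) for $0<\alpha<k$]
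Put $W(\theta,t)=V(\theta,t)+t_1\gamma(\theta)$.

\medskip\noindent\emph{Step 1: near the origin the normal has already crossed the ridge.}
Choose $\chi\in C^1(\R)$ with $0\le\chi'\le1$, such that $\chi'=1$ on $(-\infty,1/\Lambda]$ and $\chi'=0$ on $[2/\Lambda,\infty)$. Let $\varphi=\abs{\theta-\theta_0}^2$, so that $\norm{\bn^2\varphi}\le2$. Let $(\theta^*,y^*,t^*)$ be a maximum point of \eqref{eq:test}. By \eqref{eq:cone1}, the maximum of \eqref{eq:test} over $(y,t)$ converges uniformly to $1-\varphi(\theta)$. Hence $\theta^*\to\theta_0$, and Lemma \ref{lem:outer} applies.

If $t_1^*\ge2/\Lambda$, then $f(\theta^*,\xi^*)=1$ by (F3). This contradicts \eqref{eq:outer} for small $\tau$. So $t_1^*<2/\Lambda$. By (F3) we have $f(\theta^*,\xi^*)\ge M\tau^\alpha$, and \eqref{eq:outer} gives $M\abs{t^*}^\alpha\le5^kC_1$. By \eqref{eq:choice},
\begin{equation}\label{eq:tstar}
\abs{t^*}\le1/\Lambda\le d/8 .
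\end{equation}
Therefore $\xi^*=(\gamma(\theta^*)+\eps)e$, and \eqref{eq:concave} yields
\begin{equation}\label{eq:crossed}
W(\theta^*,t)-W(\theta^*,t^*)\le-\eps\,(t_1-t_1^*)\qquad\text{for all }t\in\Omega .
\end{equation}

\medskip\noindent\emph{Step 2: a second point, far from the origin.}
Let $(\theta',t')$ minimize
\[
H(\theta,t)=W(\theta,t)-W(\theta,t^*)+\abs{\theta-\theta^*}^2+\abs{t-de}^2
\]
over $\omega_{1/2}\times\Omega$. On this set Lemma \ref{lem:cone} gives, uniformly, $W(\theta,t)=1+o(1)$ and $W(\theta,t^*)\le U(\theta,\gamma(\theta)e)=1+o(1)$. Also $H(\theta^*,de)\le0$ by \eqref{eq:crossed}. It follows that
\[
\min H\to0,\qquad \theta'\to\theta_0,\qquad t'\to de .
\]
In particular, the minimum is interior. Let $\xi'=-\partial_tV(\theta',t')$ and $v=\xi'-\gamma(\theta')e$. Then $v=2(t'-de)\to0$.

We use first \eqref{eq:concave}, then the inequality $H(\theta',t')\le H(\theta^*,t')$, and then \eqref{eq:crossed}:
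\begin{align*}
\ip v{t'-t^*}&\ge W(\theta',t^*)-W(\theta',t')\\
&\ge W(\theta^*,t^*)-W(\theta^*,t')\ge\eps\,(t_1'-t_1^*).
\end{align*}
By \eqref{eq:tstar}, this gives $\abs v\ge(\frac79-o(1))\eps$. So for small $\tau$ we have $\eps/2\le\abs v\le1/4$, and (F3) gives
\begin{equation}\label{eq:small}
f(\theta',\xi')\le M\tau^\alpha .
\end{equation}

\medskip\noindent\emph{Step 3: the curvature at the second point.}
Let $\bar y$ be the point with normal $\theta'$ in the slice at $t^*$. Then $V(\theta,t^*)\ge\ip{\bar y}\theta$, with equality at $\theta'$. We insert this, the definition of $\gamma$, and $\abs{\theta-\theta^*}^2=2-2\ip\theta{\theta^*}$ into the inequality $H\ge\min H$. The result is
\[
V(\theta,t)\ge\ip{P(t)}\theta+\varrho(t)\qquad\text{on }\omega_{1/2}\times\Omega,
\]
with equality at $(\theta',t')$, where
\begin{align*}
P(t)&=\bar y+2\theta^*-(\Lambda+1)(t_1-t_1^*)\,\theta_0,\\
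\varrho(t)&=\Lambda(t_1-t_1^*)-2-\abs{t-de}^2+\min H .
\end{align*}
By \eqref{eq:tstar} and \eqref{eq:choice}, $\varrho(t')\ge\Lambda d-3-o(1)\ge\Lambda d/2$. Lemma \ref{lem:inner} and \eqref{eq:choice} now give
\[
f(\theta',\xi')\ge c_1\tau^\alpha\Big(\frac{\Lambda d}2\Big)^k(2d)^{-\alpha}>M\tau^\alpha .
\]
This contradicts \eqref{eq:small}. Hence the data \eqref{eq:data} admit no symmetric solution for small $\tau$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
Put $\alpha=n+1-q$ and $f=(n+1)\phi$. The excluded indices correspond to $\alpha=k+1$ and $\alpha=0$, and (b) says that $\alpha\ge k$. So Theorem \ref{thm:main}(i) shows that (b) implies (a), and Theorem \ref{thm:main}(ii) shows that (a) implies (b).
\end{proof}

\begin{remark}[The flow]
For $\alpha\neq k+1$, a constant factor in $f$ can be removed by a dilation. For the data in Theorem \ref{thm:main}(ii), the flow \eqref{eq:flow} therefore has no smooth, strictly convex, origin-symmetric solution which shrinks homothetically to the origin. The convergence theorems of \cite{SSY26}, and of \cite{LSW20a} for even data and $k=n$, thus have no analogue for general even $f$ when $k<n$, $\alpha<k$ and $\alpha\ne0$.
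\end{remark}

\begin{remark}[The exceptional indices and the role of symmetry]\label{rem:limits}
At $q=n-k$ the constant in Theorem \ref{thm:main}(i) cannot be omitted. Indeed, evaluation at a nearest and a farthest point shows that a constant $f$ must equal $\binom nk^{-1}$.

At $q=n+1$, Proposition \ref{prop:ecc} gives no information, and we make no claim. For constant $f$, the flow \eqref{eq:flow} is then the $\sigma_k$-curvature flow, for which round-point convergence was recently proved in \cite{LWZZ26}.

Finally, both parts of Theorem \ref{thm:main} concern origin-symmetric bodies. We do not decide whether the data in (ii) admit a non-symmetric solution, nor whether evenness can be dropped in (i) when $k\le\alpha<k+1$.
\end{remark}

\end{document}
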